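\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\xx}{{\boldsymbol x}}
\newcommand{\pp}{{\boldsymbol p}}
\newcommand{\qq}{{\boldsymbol q}}
\newcommand{\Qh}{\widehat Q}
\newcommand{\Zh}{\widehat Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{KZ Characteristic Variety and Nilpotent\\
Calogero--Moser Matrices: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
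We prove by linear algebra the theorem of Mukhin, Tarasov, and Varchenko that
the zero set of the classical Calogero--Moser Hamiltonians is the disjoint
union of the KZ characteristic varieties.
\end{abstract}

\section{Statement of results}

\subsection{Motivation}

Mukhin, Tarasov, and Varchenko \cite{MTV3} showed that the characteristic
varieties of the KZ equations, taken over all partitions of $n$, are disjoint
and fill up the zero level of the first integrals of the $n$-particle
Calogero--Moser system. Their proof rests on three earlier theorems. The first
matches Gaudin eigenvectors with points in the fibers of the Wronski map
\cite{MTV1}. The second is a determinant formula for the Bethe algebra, which
comes from $(\gl_N,\gl_n)$-duality and the completeness of the Bethe ansatz
\cite{MTV2}. The third identifies the spectrum of a Bethe algebra with the
Calogero--Moser space \cite{MTV5}.

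We give a short direct proof. Beyond the commutativity of the Gaudin
Hamiltonians, it uses only Schur--Weyl duality and the eigenvalues of the
Jucys--Murphy elements. The closest earlier work is on rational Cherednik
algebras \cite{Be,BR,EG}, and we list what we take from it in
Section~\ref{sec:equations}. For approaches to the Gaudin spectrum through the
Bethe equations, the KP hierarchy, and identities in the group algebra of the
symmetric group, see \cite{GZZ}, \cite{Z}, and \cite{P}, respectively.

\subsection{Classical Calogero--Moser system}

Let $n\geq2$, and let $\Delta\subset\C^n$ be the union of the hyperplanes
$z_a=z_b$, $a\ne b$. To a point $(\zz,\pp)$ of
$T^*(\C^n-\Delta)=(\C^n-\Delta)\times\C^n$ we attach the $n\times n$ matrices
$Z=\diag(z_1,\dots,z_n)$ and $Q=Q(\zz,\pp)$, where
\[
Q_{aa}=p_a,\qquad Q_{ab}=\frac1{z_a-z_b}\quad\text{for } a\neq b .
\]
Write $\det(u-Q)=u^n+\sum_{a=1}^n(-1)^aQ_a\,u^{n-a}$. The functions
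$Q_1,\dots,Q_n$ are the Calogero--Moser Hamiltonians. Their common zero set is
\[
L_0=\{(\zz,\pp)\in T^*(\C^n-\Delta)\mid Q(\zz,\pp)\text{ is nilpotent}\}.
\]

\subsection{Gaudin Hamiltonians and KZ characteristic variety}

Let $N\geq2$, let $V=\C^N$ have the standard basis $v_1,\dots,v_N$, and let
$e_{ij}\in\gl_N$ be the matrix units. We write $e_{ij}^{(a)}$ for $e_{ij}$
acting in the $a$-th factor of $V^{\otimes n}$. The group $S_n$ permutes the
factors, and the transposition $s_{ab}$ acts as
$\sum_{i,j}e_{ij}^{(a)}e_{ji}^{(b)}$. For $\zz\in\C^n-\Delta$, the Gaudin
Hamiltonians
\begin{equation}\label{H}
H_a(\zz)=\sum_{b\neq a}\frac{s_{ab}}{z_a-z_b},\qquad a=1,\dots,n,
\end{equation}
commute with one another and with $\gl_N$, see \cite{G}.

For a partition $\bla$ of $n$ with at most $N$ parts, let
$\Sing V^{\otimes n}[\bla]$ be the space of vectors of weight $\bla$ killed by
all $e_{ij}$ with $i<j$. It is an $S_n$-module. The KZ equations
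$\kappa\,\partial I/\partial z_a=H_a(\zz)I$ with values in this space have the
characteristic variety
\[
\Spec_{N,\bla}=\{(\zz,\pp)\mid H_a(\zz)v=p_av \text{ for all $a$, for some
nonzero } v\in\Sing V^{\otimes n}[\bla]\}.
\]

\begin{thm}[{\cite[Theorem 1.2]{MTV3}}]\label{main}\leavevmode
\begin{enumerate}
\item[$(i)$] We have $\Spec_{N,\bla}=\Spec_{N+1,\bla}$, so that this variety
may be denoted by $\Spec_\bla$.
\item[$(ii)$] As $\bla$ runs through the partitions of $n$, the varieties
$\Spec_\bla$ are pairwise disjoint and their union is $L_0$.
\end{enumerate}
\end{thm}

We check part $(i)$ in Section~\ref{sec:N}. Part $(ii)$ is a consequence of
Theorem~\ref{equations} below.

\subsection{Equations of $\Spec_\bla$}\label{sec:equations}

The content of the box in row $i$ and column $j$ of a Young diagram is $j-i$.
Set
\[
c_\bla(u)=\prod_i\prod_{j=1}^{\lambda_i}\bigl(u-(j-i)\bigr).
\]
The multiplicities of the roots of $c_\bla$ are the lengths of the diagonals of
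the diagram, so $c_\bla$ determines~$\bla$.

We recall where this polynomial comes from. By Schur--Weyl duality,
$\Sing V^{\otimes n}[\bla]$ is the irreducible $S_n$-module labeled by $\bla$.
This module has a basis indexed by the standard tableaux of shape $\bla$, in
which the Jucys--Murphy element $J_a=\sum_{b<a}s_{ab}$ is diagonal and acts by
the content of the box containing $a$, see \cite{J,OV}. In particular,
\begin{equation}\label{JM}
(u-J_1)\cdots(u-J_n)\ \text{ acts on $\Sing V^{\otimes n}[\bla]$ as the scalar }
c_\bla(u).
\end{equation}

\begin{thm}\label{equations}
Let $(\zz,\pp)\in T^*(\C^n-\Delta)$.
\begin{enumerate}
\item[$(i)$] If $(\zz,\pp)\in\Spec_\bla$, then $Q$ is nilpotent.
\item[$(ii)$] If $(\zz,\pp)\in\Spec_\bla$, then $\det(u-ZQ)=c_\bla(u)$.
\item[$(iii)$] If $Q$ is nilpotent, then $(\zz,\pp)\in\Spec_\bla$ for some
partition $\bla$ of $n$.
\end{enumerate}
\end{thm}

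Parts $(i)$ and $(iii)$ say that $L_0=\bigcup_\bla\Spec_\bla$, and part $(ii)$
shows that the union is disjoint. The three parts are proved in
Sections~\ref{sec:nilp}, \ref{sec:contents}, and~\ref{sec:converse}.

\begin{example}
Let $n=2$. Then $Q$ is nilpotent exactly when $p_1=-p_2=\pm1/(z_1-z_2)$. In
that case $\det(u-ZQ)=u(u\mp1)$. The upper sign gives $\bla=(2)$ and the lower
sign gives $\bla=(1,1)$.
\end{example}

\begin{rem}
The statements above are known, and only the proof is offered as new. The
formula in part $(ii)$ of Theorem~\ref{equations} is contained in
\cite[Section 4]{MTV4}. For torus fixed points of the Calogero--Moser space it
appears in \cite{Be,FV}, see also \cite{M}.

The objects in the proof are also known. The space $F$ of
Section~\ref{sec:nilp} is, up to a sign twist, a finite-dimensional piece of a
Verma module of the rational Cherednik algebra at $t=0$. Bellamy \cite{Be}
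described the supports of these modules, and Bonnaf\'e and Rouquier \cite{BR}
related Cherednik algebra modules to Gaudin operators. The operators $Y_i$ of
Section~\ref{sec:converse} are the classical limits of Dunkl's operators
\cite{D}. That they reproduce the matrix $Q$ is an observation of Etingof and
Ginzburg \cite{EG}, see also \cite[Section 2]{C}. The degeneration of Gaudin
Hamiltonians to Jucys--Murphy elements is taken from \cite{CFR,MTV4}.

Our point is that the structure theory of the Cherednik algebra (its center,
its simple modules, their relation to the Calogero--Moser space) is not needed.
A degree count gives $(i)$. The same count confines the eigenvalues of $ZQ$ to
a finite set, so that $(ii)$ can be read off from one limit. For $(iii)$ we
write down an eigenvector.
\end{rem}

\section{Proofs}

\subsection{Proof of part $(i)$ of Theorem \ref{main}}\label{sec:N}

A vector of weight $(\lambda_1,\dots,\lambda_N,0)$ in $(\C^{N+1})^{\otimes n}$
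does not involve $v_{N+1}$. So it lies in $(\C^N)^{\otimes n}$ and is killed by
every $e_{i,N+1}$. Hence the spaces of singular vectors of weight $\bla$ for
$N$ and for $N+1$ are the same $S_n$-module, and the claim follows
from~\eqref{H}. \qed

\subsection{Proof of part $(i)$ of Theorem \ref{equations}}\label{sec:nilp}

Let $W$ be a finite-dimensional $S_n$-module. For $\zz\in\C^n-\Delta$, define
operators $\Zh(\zz)$ and $\Qh(\zz)$ on the space $W^n$ of tuples
$w=(w_1,\dots,w_n)$ by
\begin{equation}\label{Qhat}
(\Zh(\zz)w)_a=z_aw_a,\qquad
(\Qh(\zz)w)_a=\sum_{b\neq a}\frac{s_{ab}w_a+w_b}{z_a-z_b}.
\end{equation}
Thus $\Qh(\zz)$ is the matrix $Q$ with $H_a(\zz)$ in place of $p_a$.

Let $S_n$ act on $\C^n$ and on $W^n$ by
\[
(\sigma\zz)_{\sigma(a)}=z_a,\qquad
(\sigma*w)_{\sigma(a)}=\sgn(\sigma)\,\sigma w_a .
\]
Call a $W^n$-valued function $f$ equivariant if $f(\sigma\zz)=\sigma*f(\zz)$
for all $\sigma$. Since $\sigma s_{ab}=s_{\sigma(a)\sigma(b)}\sigma$, the
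operators $\Zh$ and $\Qh$, applied pointwise, send equivariant functions to
equivariant functions. Let $F$ be the finite-dimensional space of equivariant
polynomial maps $\C^n\to W^n$ of degree less than $n!$.

\begin{lem}\label{F}\leavevmode
\begin{enumerate}
\item[$(i)$] The operators $\Qh$ and $\Zh\Qh$ preserve $F$, and $\Qh$ lowers
the degree.
\item[$(ii)$] For every $\zz\in\C^n-\Delta$, the evaluation map $F\to W^n$,
$f\mapsto f(\zz)$, is onto.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Let $f\in F$. On the hyperplane $z_a=z_b$ we have $f=s_{ab}*f$, and the
$b$-th component of this equality is $s_{ab}f_a+f_b=0$. So each numerator in
\eqref{Qhat} is divisible by its denominator. Hence $\Qh f$ is a polynomial of
degree at most $\deg f-1$, and $\Zh\Qh f$ is a polynomial of degree at most
$\deg f$.

$(ii)$ The orbit of $\zz$ has $n!$ points. A suitable product $g$ of $n!-1$
affine functions equals $1$ at $\zz$ and $0$ at the other points of the orbit.
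For $w\in W^n$, the map $f(\xx)=\sum_\sigma g(\sigma^{-1}\xx)\,\sigma*w$ lies
in $F$ and has $f(\zz)=w$.
\end{proof}

Now let $W=\Sing V^{\otimes n}[\bla]$, let $(\zz,\pp)\in\Spec_\bla$, and let
$v\in W$ be a corresponding eigenvector. The subspace $(\C v)^n\subset W^n$ is
preserved by $\Zh(\zz)$ and $\Qh(\zz)$, which act on it by the matrices $Z$ and
$Q$. Evaluation at $\zz$ intertwines the operators $\Qh$, $\Zh\Qh$ on $F$ with
the operators $\Qh(\zz)$, $\Zh(\zz)\Qh(\zz)$ on $W^n$. So by Lemma~\ref{F},
\begin{equation}\label{subquot}
\text{$Q$ and $ZQ$ are the matrices of $\Qh$ and $\Zh\Qh$ on a subquotient
of $F$.}
\end{equation}
The operator $\Qh$ is nilpotent on $F$ because it lowers the degree. Therefore
$Q$ is nilpotent. \qed

\subsection{Proof of part $(ii)$ of Theorem \ref{equations}}
\label{sec:contents}

Keep $W=\Sing V^{\otimes n}[\bla]$ and fix $u\in\C$. By \eqref{subquot}, at any
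point of $\Spec_\bla$ the eigenvalues of $ZQ$ are among those of the single
operator $\Zh\Qh$ on $F$. Hence $\det(u-ZQ)$ takes only finitely many values on
$\Spec_\bla$.

Let $T(\zz)$ be the operator on $W$ obtained from $\det(u-ZQ)$ by substituting
the commuting operators $H_a(\zz)$ for the variables $p_a$. Every eigenspace of
$T(\zz)$ is preserved by the $H_a(\zz)$, and so contains a common eigenvector
of them. Thus the eigenvalues of $T(\zz)$ are exactly the values of
$\det(u-ZQ)$ at the points of $\Spec_\bla$ over $\zz$. This leaves finitely
many possibilities for the characteristic polynomial of $T(\zz)$. Since
$T(\zz)$ is continuous and $\C^n-\Delta$ is connected, this polynomial does not
depend on $\zz$.

To compute it, put $z_a=t^a$ and let $t\to+\infty$. Then $z_a/(z_a-z_b)$ tends
to $1$ for $b<a$ and to $0$ for $b>a$. So $z_aH_a(\zz)\to J_a$, and the matrix
$\Zh(\zz)\Qh(\zz)$ tends to a lower triangular matrix with diagonal entries
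$J_1,\dots,J_n$. By \eqref{JM},
\[
T(\zz)\ \longrightarrow\ (u-J_1)\cdots(u-J_n)=c_\bla(u)\cdot\mathrm{id}_W .
\]
Therefore $c_\bla(u)$ is the only eigenvalue of $T(\zz)$ for every $\zz$, that
is, $\det(u-ZQ)=c_\bla(u)$ on $\Spec_\bla$. \qed

\subsection{Proof of part $(iii)$ of Theorem \ref{equations}}
\label{sec:converse}

Take $N=n$. Let $M\subset V^{\otimes n}$ be the subspace of weight
$(1,\dots,1)$. It has the basis $\sigma(v_1\otimes\dots\otimes v_n)$,
$\sigma\in S_n$. The operator $E_i^a=e_{ii}^{(a)}$ on $M$ fixes the basis
vectors with $v_i$ in position $a$ and kills the others. These operators
commute, and
\[
E_i^aE_j^a=\delta_{ij}E_i^a,\qquad E_i^aE_i^b=\delta_{ab}E_i^a,\qquad
\sum_iE_i^a=\sum_aE_i^a=1,\qquad \sigma E_i^a=E_i^{\sigma(a)}\sigma .
\]
Let $\varepsilon=\sum_\sigma\sgn(\sigma)\,\sigma(v_1\otimes\dots\otimes v_n)$.
Then $\varepsilon\neq0$ and $s_{ab}\varepsilon=-\varepsilon$.

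For any $(\zz,\pp)\in T^*(\C^n-\Delta)$, consider the operators
\[
D_a=p_a-H_a(\zz),\qquad Y_i=\sum_aE_i^aD_a
\]
on $M$. The relations above give
\begin{equation}\label{DY}
D_a=\sum_iE_i^aY_i .
\end{equation}

\begin{lem}\label{Y}\leavevmode
\begin{enumerate}
\item[$(i)$] The operators $Y_1,\dots,Y_n$ commute.
\item[$(ii)$] For all $i$ and $b$, we have
$Y_i\,E_i^b\varepsilon=\sum_aQ_{ab}\,E_i^a\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The transposition $s_{ab}$ exchanges $E_j^a$ with $E_j^b$ and commutes
with the other $E_j^c$. So
\[
s_{ab}Y_j=\sum_cE_j^c\,s_{ab}D_c+(E_j^b-E_j^a)\,s_{ab}(D_a-D_b),
\]
and hence
\[
D_aY_j=\sum_bE_j^b\,D_aD_b-\sum_{b\neq a}(E_j^b-E_j^a)\,
s_{ab}\,\frac{D_a-D_b}{z_a-z_b}.
\]
Let $i\neq j$. Multiply on the left by $E_i^a$, use $E_i^aE_j^a=0$, and sum
over $a$:
\[
Y_iY_j=\sum_a\sum_{b\neq a}E_i^aE_j^b
\Bigl(D_aD_b-s_{ab}\,\frac{D_a-D_b}{z_a-z_b}\Bigr).
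\]
The expression in parentheses is symmetric in $a,b$, since the Gaudin
Hamiltonians commute. So the sum is symmetric in $i,j$.

$(ii)$ For $c\neq a$, the vector
$E_i^as_{ac}E_i^b\varepsilon=-E_i^aE_i^{s_{ac}(b)}\varepsilon$ equals
$-E_i^a\varepsilon$ if $c=b$, and is zero otherwise. Therefore
\[
Y_i\,E_i^b\varepsilon
=p_b\,E_i^b\varepsilon+\sum_{a\neq b}\frac{E_i^a\varepsilon}{z_a-z_b}.
\qedhere
\]
\end{proof}

Suppose that $Q$ is nilpotent. Since $\varepsilon=\sum_bE_i^b\varepsilon$,
Lemma~\ref{Y}$(ii)$ gives $Y_i^n\varepsilon=0$ for every $i$. The $Y_i$
commute, so only finitely many of the vectors
\[
Y_1^{m_1}\cdots Y_n^{m_n}\,\varepsilon,\qquad m_1,\dots,m_n\geq0,
\]
are nonzero. Let $v$ be a nonzero one with $m_1+\dots+m_n$ maximal. Then
$Y_iv=0$ for all $i$. By \eqref{DY}, $H_a(\zz)v=p_av$ for all $a$.

Thus the common kernel of the operators $H_a(\zz)-p_a$ on $V^{\otimes n}$ is a
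nonzero $\gl_n$-submodule. It contains a highest weight vector, whose weight is
a partition $\bla$ of $n$. So $(\zz,\pp)\in\Spec_\bla$. This completes the
proofs of Theorems~\ref{equations} and~\ref{main}. \qed

\section{Further remarks}

The same two lemmas describe the other level sets and give the multiplicities
in $L_0$. For $\qq=(q_1,\dots,q_n)\in\C^n$, let
$L_\qq\subset T^*(\C^n-\Delta)$ be defined by the identity
$\det(u-Q)=\prod_i(u-q_i)$. Set $q^{(a)}=\sum_iq_iE_i^a$. The twisted Gaudin
Hamiltonians $H_a(\zz,\qq)=q^{(a)}+H_a(\zz)$ are commuting operators on $M$.
Let $\Spec_\qq$ be the set of pairs $(\zz,\pp)$ such that $\pp$ is a joint
eigenvalue of these operators.

\begin{thm}\label{twisted}
For every $\qq\in\C^n$, the sets $L_\qq$ and $\Spec_\qq$ coincide.
\end{thm}

For distinct $q_1,\dots,q_n$ this is Theorem 3.2 in \cite{MTV3}, see also
\cite{MTV5}.

\begin{proof}
Use Section~\ref{sec:nilp} with $W=M$, and define $K$ on $W^n$ by
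$(Kw)_a=q^{(a)}w_a$. The operator $K$ preserves $F$, does not raise the degree,
and satisfies $\prod_i(K-q_i)=0$. So $\prod_i(\Qh+K-q_i)$ lowers the degree. At
a point of $\Spec_\qq$, the matrix $Q$ represents $\Qh+K$ on a subquotient of
$F$, as in \eqref{subquot}. Hence its eigenvalues lie in the finite set
$\{q_1,\dots,q_n\}$. Now repeat Section~\ref{sec:contents} with $T(\zz)$
obtained by substituting $H_a(\zz,\qq)$ for $p_a$ in $\det(u-Q)$. In the same
limit all $1/(z_a-z_b)$ tend to zero, so
$T(\zz)\to\prod_a(u-q^{(a)})=\prod_i(u-q_i)$. This proves
$\Spec_\qq\subset L_\qq$.

Conversely, let $(\zz,\pp)\in L_\qq$. By Lemma~\ref{Y}$(i)$, the operators
$Y_i$ have a common eigenvector $v$, say $Y_iv=q_i'v$. By \eqref{DY},
$H_a(\zz,\qq')v=p_av$. So $(\zz,\pp)\in\Spec_{\qq'}\subset L_{\qq'}$, and
$\qq'$ is a permutation of $\qq$. Permuting the basis of $V$ shows that
$\Spec_{\qq'}=\Spec_\qq$.
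\end{proof}

Let $d_\bla=\dim\Sing V^{\otimes n}[\bla]$. For $(\zz,\pp)\in L_0$, let
$m(\zz,\pp)$ be the multiplicity of $\pp$ as a solution of the system
$Q_1=\dots=Q_n=0$ with $\zz$ fixed.

\begin{thm}\label{mult}
If $(\zz,\pp)\in\Spec_\bla$, then $m(\zz,\pp)$ is $d_\bla$ times the dimension
of the generalized joint eigenspace of the $H_a(\zz)$ in
$\Sing V^{\otimes n}[\bla]$ with eigenvalue $\pp$. For generic $\zz$, we have
$m(\zz,\pp)=d_\bla$.
\end{thm}

This is the multiplicity found in part $(ii)$ of Theorem 1.5 in \cite{MTV3}.

\begin{proof}
Fix $\zz$. The top degree parts of $Q_1,\dots,Q_n$ are the elementary symmetric
polynomials in $\pp$, whose only common zero is $\pp=0$. So the map
$\pp\mapsto(Q_1,\dots,Q_n)$ is proper, and it has degree $n!$ by B\'ezout's
theorem. Thus for generic $\qq$ the set $L_\qq$ has $n!=\dim M$ distinct points
over $\zz$. By Theorem~\ref{twisted},
\[
\det\nolimits_M\Bigl(u-\sum_at_aH_a(\zz,\qq)\Bigr)
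=\prod_{\pp:\ (\zz,\pp)\in L_\qq}\Bigl(u-\sum_at_ap_a\Bigr),
\]
where $u,t_1,\dots,t_n$ are variables. Letting $\qq\to0$, we see that
$m(\zz,\pp)$ is the dimension of the generalized joint eigenspace of the
$H_a(\zz)$ in $M$ with eigenvalue $\pp$. The $S_n$-module $M$ is regular, so it
contains $d_\bla$ copies of $\Sing V^{\otimes n}[\bla]$. By Theorem~\ref{main},
the other irreducible summands do not contribute. This proves the first claim.

A standard tableau is determined by its sequence of contents, so some linear
combination $\sum_at_aJ_a$ has distinct eigenvalues on
$\Sing V^{\otimes n}[\bla]$. By the limit in Section~\ref{sec:contents}, the
same holds for $\sum_at_az_aH_a(\zz)$ for some $\zz$, and hence for generic
$\zz$. This proves the second claim.
\end{proof}

\begin{rem}
The coefficients of $\det(u-ZQ)$ are regular functions on Wilson's
Calogero--Moser space \cite{Wi}. So part $(ii)$ of Theorem~\ref{equations} also
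shows that the images of the varieties $\Spec_\bla$ in that space have disjoint
closures. Wilson's theorem that $L_0$ is smooth and Lagrangian, and the
descriptions of $\Spec_\bla$ in \cite{MTV3} by the master function and by the
Wronski map, are separate results. They are neither used nor reproved here.
\end{rem}

\begin{thebibliography}{MTV5}\small

\bibitem[Be]{Be} Bellamy G., Rational Cherednik algebras and Schubert cells,
arXiv:1210.3870.

\bibitem[BR]{BR} Bonnaf\'e C., Rouquier R., Cherednik algebras and
Calogero--Moser cells, arXiv:1708.09764.

\bibitem[C]{C} Chalykh O., Quantum Lax pairs via Dunkl and Cherednik operators,
\emph{Comm. Math. Phys.} \textbf{369} (2019), 261--316, arXiv:1804.01766.

\bibitem[CFR]{CFR} Chervov A., Falqui G., Rybnikov L., Limits of Gaudin
algebras, quantization of bending flows, Jucys--Murphy elements and
Gelfand--Tsetlin bases, \emph{Lett. Math. Phys.} \textbf{91} (2010), 129--150.

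\bibitem[D]{D} Dunkl C.F., Differential-difference operators associated to
reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{311} (1989),
167--183.

\bibitem[EG]{EG} Etingof P., Ginzburg V., Symplectic reflection algebras,
Calogero--Moser space, and deformed Harish-Chandra homomorphism,
\emph{Invent. Math.} \textbf{147} (2002), 243--348.

\bibitem[FV]{FV} Felder G., Veselov A.P., Harmonic locus and Calogero--Moser
spaces, arXiv:2404.18471.

\bibitem[G]{G} Gaudin M., Diagonalisation d'une classe d'hamiltoniens de spin,
\emph{J. Physique} \textbf{37} (1976), 1087--1098.

\bibitem[GZZ]{GZZ} Gorsky A., Zabrodin A., Zotov A., Spectrum of quantum
transfer matrices via classical many-body systems, \emph{J. High Energy Phys.}
\textbf{2014}, no.~1, 070, arXiv:1310.6958.

\bibitem[J]{J} Jucys A.-A.A., Symmetric polynomials and the center of the
symmetric group ring, \emph{Rep. Math. Phys.} \textbf{5} (1974), 107--112.

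\bibitem[M]{M} Martino M., Blocks of restricted rational Cherednik algebras for
$G(m,d,n)$, arXiv:1009.3200.

\bibitem[MTV1]{MTV1} Mukhin E., Tarasov V., Varchenko A., Schubert calculus and
representations of the general linear group, \emph{J. Amer. Math. Soc.}
\textbf{22} (2009), 909--940.

\bibitem[MTV2]{MTV2} Mukhin E., Tarasov V., Varchenko A., Gaudin Hamiltonians
generate the Bethe algebra of a tensor power of vector representation of
$\gl_N$, arXiv:0904.2131.

\bibitem[MTV3]{MTV3} Mukhin E., Tarasov V., Varchenko A., KZ characteristic
variety as the zero set of classical Calogero--Moser Hamiltonians, \emph{SIGMA}
\textbf{8} (2012), 072, arXiv:1201.3990.

\bibitem[MTV4]{MTV4} Mukhin E., Tarasov V., Varchenko A., Bethe subalgebras of
the group algebra of the symmetric group, \emph{Transform. Groups} \textbf{18}
(2013), 767--801, arXiv:1004.4248.

\bibitem[MTV5]{MTV5} Mukhin E., Tarasov V., Varchenko A., Bethe algebra of
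Gaudin model, Calogero--Moser space and Cherednik algebra, arXiv:0906.5185.

\bibitem[OV]{OV} Okounkov A., Vershik A., A new approach to representation
theory of symmetric groups, \emph{Selecta Math. (N.S.)} \textbf{2} (1996),
581--605.

\bibitem[P]{P} Purbhoo K., An identity in the Bethe subalgebra of
$\C[\mathfrak S_n]$, arXiv:2207.05743.

\bibitem[Wi]{Wi} Wilson G., Collisions of Calogero--Moser particles and an
adelic Grassmannian, \emph{Invent. Math.} \textbf{133} (1998), 1--41.

\bibitem[Z]{Z} Zabrodin A., Quantum Gaudin model and classical KP hierarchy,
arXiv:1310.6985.

\end{thebibliography}

\end{document}
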